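# Multiplexing Limits, Backhaul Requirements, and Order-Optimal Strategies for Multicell Transmission with Local Channel Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joint transmission gives a multiplexing gain that grows linearly with the network size, provided that channel state information (CSI) is pooled. We determine, up to absolute constant factors, how much of this gain linear precoding retains when it is not. Each of $K_t$ base stations has $N$ antennas, all user data, and perfect knowledge of its own channels to $K_r$ terminals. The base stations may run any interactive protocol that exchanges a total of $B$ channel-dependent numbers per subcarrier, and may then precode jointly over any number of subcarriers. We prove that the optimal multiplexing gain is

$$\Theta\big(\min\{K_r,\;NK_t,\;N+\sqrt B\}\big).$$

With purely local CSI, the whole network therefore carries at most a constant times as many streams as one base station, even with data sharing and interference alignment. Supporting $D\gg N$ streams takes order $D^2$ exchanged numbers per subcarrier, so no distributed algorithm improves on centralized zero-forcing by more than a constant factor. For local precoders computed separately on each subcarrier, the exact gain is $\min\{K_r,N+1\}$ whenever $K_t\ge2$.

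## I. Introduction

Base stations that share both data and CSI act as one large array and can serve as many terminals as they have antennas in total [2]. The two kinds of sharing differ in cost. Data can be distributed ahead of time, whereas CSI must cross the backhaul before the channel changes. This has motivated a large family of precoders that use only *local CSI*, meaning the channels from a base station's own antennas. Examples are distributed virtual SINR beamforming [1], [3] and the maximum ratio, local zero-forcing, and local team MMSE precoders of cell-free networks [4]–[6].

Björnson, Jaldén, Bengtsson, and Ottersten [1] found that distributed strategies reached about half of the centralized performance in a measured two-cell system. They traced the gap to *coherent interference cancelation*, in which signals from different base stations cancel over the air. They suggested that this may be impossible with local CSI in large systems. They also noted that iterative optimization offers a way around the problem at the price of backhaul signaling. Two questions remain. Is the loss fundamental, and how much signaling removes it?

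Counting the nulls that a beamformer can place answers neither question. In the $K$-user single-antenna interference channel, that count allows one stream. Precoding over many subcarriers nevertheless gives nearly $K/2$ streams per subcarrier by interference alignment [7]. A converse must therefore cover precoders and receive filters of unbounded dimension. Under data sharing, it must also cover every mixture of alignment and cancelation.

Earlier results concern other information patterns. When all transmitters have finite-precision CSI, the multiplexing gain collapses to one [8]. The distributed-CSI literature gives each transmitter an estimate of the whole channel matrix [9], [10], or divides the antennas into informed and uninformed ones in a two-user system [11]. Algebraic feasibility conditions for alignment [12], [13] exclude precoding across subcarriers. Lower bounds on exchanged real numbers go back to Abelson [14], but they concern computing a prescribed function, whereas here any working precoder is acceptable. To our knowledge, the literature does not exclude that local CSI and data sharing give a gain proportional to the network size.

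This paper answers both questions for linear precoding. Its contributions are as follows.

- For per-subcarrier processing with local CSI, the multiplexing gain is exactly $\min\{K_r,N+1\}$ (Theorem 1). Coherent cancelation is possible, but it is worth a single stream.
- Every linear strategy carries $O(N+\sqrt B)$ streams per subcarrier (Theorem 2, the main result). The bound does not depend on the numbers of base stations, terminals, or subcarriers.
- Two simple strategies attain this order for all parameter values (Theorem 3).

**Notation:** $\langle S\rangle$ is the linear span of $S$, $\mathbf X[S]$ consists of the rows of $\mathbf X$ indexed by $S$, and $\mathbf X^\dagger$ is the pseudoinverse. The derivative in direction $e$ is $\partial_e$.

## II. Multicell System Model

Base stations $\mathrm{BS}_1,\dots,\mathrm{BS}_{K_t}$, each with $N$ antennas, transmit to single-antenna terminals $\mathrm{MS}_1,\dots,\mathrm{MS}_{K_r}$ over $K_c$ subcarriers. On subcarrier $c$, $\mathrm{MS}_k$ receives

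$$y_{kc}=\sum_j \mathbf h_{jkc}^T\mathbf x_{jc}+n_{kc},\qquad n_{kc}\sim\mathcal{CN}(0,1).$$

Let $\mathbf H_{jc}\in\mathbb C^{K_r\times N}$ have rows $\mathbf h_{jkc}^T$. The local CSI of $\mathrm{BS}_j$ is $\mathbf H_j=(\mathbf H_{jc})_c$. We assume that $\mathbf H=(\mathbf H_j)_j$ has a joint density and a finite second moment. All links are thus present, but they may have unequal strengths and may be correlated across sites and subcarriers. Every base station knows all data, and every terminal knows all of $\mathbf H$.

**Definition 1.** A *linear strategy with backhaul load $B$* has two stages.

- The base stations produce a sequence $\mathbf m$ of at most $2BK_c$ real numbers, that is, $B$ complex numbers per subcarrier. Each number is computed by a preassigned base station from its local CSI and the earlier numbers, and is delivered to all base stations. The map $\mathbf H\mapsto\mathbf m$ is real-analytic on an open set of full measure.
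- $\mathrm{BS}_j$ transmits $\mathbf x_{jc}=\mathbf V_{jc}\mathbf s$, where $\mathbf V_{jc}\in\mathbb C^{N\times R}$ is any Borel function of $(\mathbf H_j,\mathbf m)$. The data vector $\mathbf s\in\mathbb C^R$ contains $d_k$ symbols for $\mathrm{MS}_k$, with $R=\sum_kd_k$.

The regularity condition admits arithmetic, roots, comparisons, and matrix decompositions. Some such condition is needed, since interleaving digits would pack all CSI into one number.

### A. Examples

*1) Local precoding:* Take $B=0$. Disjoint clusters that pool their CSI are covered by regarding each cluster as one base station.

*2) Iterative coordination:* An algorithm in which every base station announces one complex number per subcarrier in each of $t$ iterations has $B=tK_t$.

*3) Interference and X networks:* Require each symbol to be sent by only one base station. This includes the alignment scheme of [7].

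## III. Problem Formulation

We consider two problems. The first is sum rate maximization with single-stream beamforming and single-user detection, as in [1], restricted to local CSI. Each beamformer $\mathbf w_{jkc}\in\mathbb C^N$ is a Borel function of $\mathbf H_j$ and the power $P$. With $g_{lkc}=\sum_j\mathbf h_{jlc}^T\mathbf w_{jkc}$, the problem is

$$
\begin{aligned}
\text{maximize}\quad&\frac1{K_c}\,\mathbb E\sum_{l,c}\log\Big(1+\frac{|g_{llc}|^2}{1+\sum_{k\ne l}|g_{lkc}|^2}\Big)\\
\text{subject to}\quad&\sum_{k,c}\|\mathbf w_{jkc}\|^2\le P\quad\forall j.
\end{aligned}\tag{P1}
$$

Its multiplexing gain is the limit of the optimal value divided by $\log P$ as $P\to\infty$.

The second problem allows every strategy in Definition 1. Let $\mathbf A_k\in\mathbb C^{K_c\times R}$ have $c$th row $\sum_j\mathbf h_{jkc}^T\mathbf V_{jc}$. Let $\mathcal W_k$ be the space of row vectors supported on the symbols of $\mathrm{MS}_k$. All terminals can filter out their symbols free of interference exactly when

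$$\mathcal W_k\subseteq\operatorname{rowspace}(\mathbf A_k)\quad\forall k.\tag{1}$$

As usual for linear degrees of freedom (see, e.g., [15]), we count interference-free streams:

$$D(B)=\sup\Big\{\frac R{K_c}:\ \text{(1) holds with positive probability}\Big\}.\tag{P2}$$

The supremum is over $K_c$ and all linear strategies with load $B$.

Requiring only positive probability strengthens the converse. For example, a scheduler with global CSI may choose among countably many strategies at no cost. The strategies of Section VI satisfy (1) with probability one.

The precoders in (P2) may be very irregular. The following lemma replaces them by holomorphic ones.

**Lemma 1.** Suppose (1) holds with positive probability. Then there are polydiscs $\Omega_j$ and holomorphic matrices $\mathbf H_{jc}(\omega_j)$, $\mathbf V_{jc}(\omega_j)$, $\omega_j\in\Omega_j$, of the same sizes as before, such that:

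1. Each map $\omega_j\mapsto\mathbf H_j$ has a surjective differential.
2. Condition (1) holds on $\prod_j\Omega_j^0$, where $\Omega_j^0\subseteq\Omega_j$ is obtained by setting $b_j$ coordinates to zero and $\sum_jb_j\le BK_c$.
3. Every set of rows of the matrices $\mathbf V_{jc}$ has constant rank on $\prod_j\Omega_j$.

If $B=0$ and each $\mathbf V_{jc}$ depends only on $\mathbf H_{jc}$, the same holds with a separate polydisc for each pair $(j,c)$.

*Proof:* See the Appendix. ∎

## IV. Limits of Per-Subcarrier Processing

We begin with the case in which the answer is exact and the proof is short.

**Theorem 1.** Let $K_t\ge2$. The multiplexing gain equals $\min\{K_r,N+1\}$ in both of the following cases:

- (a) problem (P1);
- (b) problem (P2) with $B=0$ and each $\mathbf V_{jc}$ depending only on $\mathbf H_{jc}$.

*Proof:* Achievability is shown in Section VI-A, and the bound $K_r$ is immediate.

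(a) Fix $c$. For a set $S$ of $N+1$ terminals and any $j,k$,

$$(g_{lkc})_{l\in S}=\mathbf H_{jc}[S]\,\mathbf w_{jkc}+\alpha\mathbf b,$$

where the scalar $\alpha$ and the unit vector $\mathbf b$ do not depend on $\mathbf H_j$.

Consider the event that $\|\mathbf H\|\le1/\delta$ and that all the square matrices $[\mathbf H_{jc}[S]\ \ \mathbf b]$ have smallest singular value at least $\delta$. Its complement has probability at most $\eta(\delta)$, where $\eta(\delta)\to0$ as $\delta\to0$, uniformly over the beamformers. For i.i.d. Gaussian channels this follows from rotational invariance, and it extends to any density by absolute continuity.

On this event, let $(j,k)$ maximize $\|\mathbf w_{jkc}\|$, with value $\mu$. If $\mu=0$, all rates vanish. Otherwise, at most $N$ terminals $l$ have $|g_{lkc}|<\delta\mu/\sqrt{N+1}$. Every other terminal $l\neq k$ has SINR at most $(N+1)K_t^2/\delta^4$. Each rate is always at most $\log(1+P)+\log(1+K_t^2\|\mathbf H\|^2)$. The multiplexing gain is therefore at most $N+1+K_r\eta(\delta)$. Let $\delta\to0$.

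(b) Apply Lemma 1. Shrink the polydiscs so that every set of rows of $\mathbf A_k$ has constant rank, both alone and together with $\mathcal W_k$. Let $\mathcal C_k$ be a minimal set of subcarriers whose rows in $\mathbf A_k$ span a space $\Psi_k\supseteq\mathcal W_k$.

By minimality, for each $c$ the space $\Psi_k$ is spanned by $\mathcal W_k$ and the rows in $\mathcal C_k\setminus\{c\}$. It therefore does not depend on the parameters of subcarrier $c$. As this holds for every $c$, $\Psi_k$ is constant.

Suppose $c\in\mathcal C_k$ for all $k$ in a set $S$ of size $N+1$, and let $\sum_{k\in S}\Psi_k$ annihilate $\mathbf z$. Then $\sum_j\mathbf H_{jc}[S]\mathbf V_{jc}\mathbf z$ vanishes identically. Its terms depend on separate variables, so each is a constant vector. That vector lies in the column spaces of an open set of $(N+1)\times N$ matrices and must be zero. Hence $\mathbf V_{jc}\mathbf z=\mathbf 0$ for all $j$, and every row received on $c$ lies in $\sum_{k\in S}\Psi_k$.

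Adding the spaces $\Psi_k$ one at a time, each subcarrier thus contributes at most $N+1$ new dimensions. Their sum has dimension $R$, so $R\le(N+1)K_c$. ∎

Part (a) covers the distributed beamforming of [1] under any tuning of its parameters. Part (b) also permits spreading a symbol over subcarriers. Its proof fails once $\mathbf V_{jc}$ depends on other subcarriers, because a channel change on one subcarrier can then be compensated on another.

## V. Properties of General Linear Strategies

In this section we derive three properties of any strategy that satisfies (1):

- A constant fraction of the streams can be accounted for by receive filters on heavily loaded subcarriers.
- Locality makes most of these filters insensitive to channel perturbations.
- Heavily loaded subcarriers can support only a few insensitive filters.

Together they bound $R$. Throughout, fix a real number $\rho\ge32N$ and put $L=64\rho$.

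We work with the family from Lemma 1. Append to $\omega=(\omega_j)_j$ the free variables $a_k\in\mathcal W_k$, on which channels and precoders do not depend. The variable $a_k$ specifies a combination of symbols that $\mathrm{MS}_k$ must recover. Let $X_0=\prod_j\Omega_j^0\times\prod_k\mathcal W_k$.

Introduce formal *receive labels* $\mathsf y_{kc}$ and *antenna labels* $\mathsf x_{jnc}$. A *form* is a formal complex linear combination of labels. Define the linear map $G$ from forms to row vectors by

$$G(\mathsf y_{kc})=\text{row }c\text{ of }\mathbf A_k,\qquad G(\mathsf x_{jnc})=\text{row }n\text{ of }\mathbf V_{jc}.$$

For a fixed form $f$, the row $G(f)$ is a sum of terms that each depend on a single $\omega_j$.

A *filter* is a form $v$ that uses only receive labels. Its coefficients on subcarrier $c$ are denoted $v_c\in\mathbb C^{K_r}$. Let $\mathcal P_{cj}$ be the antenna labels of $\mathrm{BS}_1,\dots,\mathrm{BS}_j$ on $c$. Let $\mathcal P_{\mathcal C}$ be all antenna labels on a set $\mathcal C$ of subcarriers.

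### A. Accounting for the Streams

We describe a procedure that reveals signals until all data is determined. Its state consists of a submanifold $X\subseteq X_0$, a space $\mathcal U$ of filters, and a set $Q$ of antenna labels with independent rows. Initially $X=X_0$, $\mathcal U=0$, and $Q=\emptyset$.

Write $\mathcal N=\mathcal U\oplus\langle Q\rangle$ and call $\dim G(\mathcal N)$ the *rank*. At the start, and whenever the state changes, we shrink $X$ to a nonempty connected open subset on which $\dim G(\mathcal N+\langle S\rangle)$ is constant for every set $S$ of labels.

For a set $\mathcal P$ of antenna labels, define

$$r(\mathcal P)=\dim G(\mathcal N+\langle\mathcal P\rangle)-\dim G(\mathcal N),\qquad r_0(\mathcal P)=\dim G\langle Q\cup\mathcal P\rangle-|Q|.$$

To *disclose* $\mathcal P$ is to add $r_0(\mathcal P)$ of its labels to $Q$ while keeping the rows of $Q$ independent. This raises the rank by $r(\mathcal P)$. Subcarrier $c$ is *closed* if $r_0(\mathcal P_{\{c\}})=0$, and *open* otherwise.

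For a set $\mathcal C$ of open subcarriers, let $\mathcal U[\mathcal C]$ consist of the filters in $\mathcal U$ supported on $\mathcal C$ and the closed subcarriers. Put

$$\nu(\mathcal C)=\dim\mathcal U[\mathcal C]-\dim\mathcal U[\emptyset].$$

The procedure uses two operations.

*Clean-up.* Apply the following rules to open subcarriers $c$ for as long as possible.

1. If $r(\mathcal P_{\{c\}})<L$, disclose $\mathcal P_{\{c\}}$.
2. If $r(\mathcal P_{cj})<L$ and $r_0(\mathcal P_{cj})\ge8L$ for some $j$, disclose $\mathcal P_{cj}$.

Each application enlarges $Q$, so this terminates. Afterwards, every open $c$ has a smallest index $j(c)$ with $r(\mathcal P_{c,j(c)})\ge L$, and

$$L\le r(\mathcal P_{c,j(c)})<L+N,\qquad r_0(\mathcal P_{c,j(c)})\le9L.\tag{2}$$

*Decoding move for $\mathrm{MS}_k$.* Choose a set $S$ of labels $\mathsf y_{kc}$ whose rows form a basis of $\operatorname{rowspace}(\mathbf A_k)$ modulo $G(\mathcal N)$. By (1), after shrinking $X$ there are holomorphic maps $u:X\to\langle S\rangle$ and $p:X\to\mathcal N$ with

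$$G(w)=a_k\ \text{ on }X,\qquad w=u+p.\tag{3}$$

The map $u$ is unique. Shrink $X$ so that $u$ is a submersion onto a submanifold $\mathcal M\subseteq\langle S\rangle$. Pick $u^\circ\in\mathcal M$, replace $X$ by the fiber $u^{-1}(u^\circ)$, and add the tangent space $\mathcal U_k=T_{u^\circ}\mathcal M$ to $\mathcal U$.

The move raises the rank by $\dim\mathcal U_k$ and lowers $\dim X$ by the same amount. By uniqueness, the maps $u$ of earlier terminals do not depend on $a_k$, so the $a_k$-directions are tangent to the old $X$. Differentiating (3) in these directions shows that $\mathcal W_k\subseteq G(\mathcal N)$ after the move.

*The procedure.* Start with a clean-up. Then repeat the following until neither case applies.

- If a nonempty set $\mathcal C$ of open subcarriers has $r(\mathcal P_{\mathcal C})\le2\nu(\mathcal C)$, disclose $\mathcal P_{\mathcal C}$ and clean up. This is a *closing round*.
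- Otherwise, if an untreated terminal remains, make its decoding move and clean up. This is a *decoding round*.

Final values are marked by a star. At the end the rank is $R$, so all subcarriers are closed. Moreover,

$$|Q^*|\le R,\qquad \dim X_0-\dim X^*=\dim\mathcal U^*\le R.$$

For each closing round, evaluate $\nu(\mathcal C)$ at the start of the round, where $\mathcal C$ is now the set of *all* subcarriers that become closed in that round. Let $\bar\nu$ be the sum of these values.

**Lemma 2.** $\bar\nu\ge\frac3{16}R-33\rho K_c$.

*Proof:* Let $\gamma$ be the total rank increase in clean-ups. Rule 1 is used at most once per subcarrier. Rule 2 raises the rank by at most one eighth of the increase in $|Q|$. Hence $\gamma\le LK_c+R/8$.

Let $\Delta$ be the total rank increase in decoding rounds, and let $\gamma_d$ be the part due to their clean-ups. Then $\Delta=\dim\mathcal U^*+\gamma_d$.

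Now follow $\dim\mathcal U[\emptyset]$, which grows from $0$ to $\dim\mathcal U^*$. Closing rounds contribute $\bar\nu$. A decoding round that closes the set $\mathcal C$ contributes at most $\nu(\mathcal C)+|\mathcal C|$, because the new filters use only labels of one new terminal on open subcarriers. No closing round was available at its start, so $\nu(\mathcal C)\le r(\mathcal P_{\mathcal C})/2$. This is at most half the rank increase of the round.

Thus $\dim\mathcal U^*\le\bar\nu+\Delta/2+K_c$, which gives $\Delta\le2\bar\nu+2K_c+2\gamma_d$. The disclosures that begin closing rounds raise the rank by at most $2\bar\nu$ in total. Therefore

$$R\le\Delta+2\bar\nu+\gamma-\gamma_d\le4\bar\nu+2(L+1)K_c+R/4,$$

and the claim follows. ∎

### B. Insensitivity Forced by Local Knowledge

Fix a point $\omega^*\in X^*$. It lies in every earlier $X$, and all matrices and derivatives are from now on evaluated there. At each stage of the procedure, let

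$$Z=\{\mathbf z\in\mathbb C^R:\ G(f)\mathbf z=0\ \ \forall f\in\mathcal N\}.$$

These are the data vectors invisible to the revealed signals. For a fixed form $f$, define the *sensitivity*

$$\beta(f;e,\mathbf z)=\big(\partial_eG(f)\big)\mathbf z.$$

Now fix a set $I$ of base stations. The procedure above does not depend on $I$. Let $\mathcal T_i$ be the span of the coordinate directions of $\omega_i$, and let $\mathcal T_I=\bigoplus_{i\in I}\mathcal T_i$. Let $\mathcal T'$ be the span of all other coordinate directions, including those of the $a_k$. Locality gives

$$\partial_e\partial_{e'}G=0\qquad(e\in\mathcal T_I,\ e'\in\mathcal T').\tag{4}$$

We replay the procedure while maintaining two subspaces of directions, initially $E=\mathcal T_I\cap TX_0$ and $E'=\mathcal T'\cap TX_0$. The corresponding spaces of insensitive forms are

$$
\begin{aligned}
\mathcal S&=\{f\in\mathcal U\oplus\langle Q^*\rangle:\ \beta(f;E,Z)=0\},\\
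\mathcal S'&=\{f\in\mathcal U\oplus\langle Q^*\rangle:\ \beta(f;E',Z)=0\}.
\end{aligned}
$$

The spaces $E$ and $E'$ change only in decoding moves. With $w$ from (3), and with a plus sign marking values after the move, set

$$E^+=\{e\in E:\partial_ew\in\mathcal S'\},\qquad E'^+=\{e'\in E':\partial_{e'}w\in\mathcal S\}.\tag{5}$$

Since $E$, $E'$, and $Z$ only shrink, $\mathcal S$ and $\mathcal S'$ only grow. The next lemma shows that every direction given up on one side yields an insensitive form on the other.

**Lemma 3.** The spaces $E$ and $E'$ remain tangent to $X$. In each decoding move,

$$\dim\mathcal S^+-\dim\mathcal S\ge\dim E'-\dim E'^+,\qquad \dim\mathcal S'^+-\dim\mathcal S'\ge\dim E-\dim E^+.$$

*Proof:* We show by induction that every holomorphic function $\varphi$ vanishing on $X$ near $\omega^*$ satisfies

$$\partial_e\varphi=\partial_{e'}\varphi=\partial_e\partial_{e'}\varphi=0\qquad(e\in E,\ e'\in E').\tag{6}$$

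This holds for $X_0$, which is open in a linear subspace.

Consider a decoding move. Extend $u$ and $p$ holomorphically off $X$, with values in $\langle S\rangle$ and $\mathcal N$. Apply (6) to the entries of $G(w)-a_k$ and use (4). For every $\mathbf z$,

$$G(\partial_e\partial_{e'}w)\,\mathbf z+\beta(\partial_{e'}w;e,\mathbf z)+\beta(\partial_ew;e',\mathbf z)=0.\tag{7}$$

Let $e\in E^+$ and $e'\in E'$. Forms in $\mathcal S'$ contain no label of the current terminal, so $\partial_eu=0$. If $\psi$ vanishes on $\mathcal M$, then (6) applied to $\psi\circ u$ gives $d\psi(\partial_e\partial_{e'}u)=0$. Hence $\partial_e\partial_{e'}u\in\mathcal U_k$, and so $\partial_e\partial_{e'}w\in\mathcal N^+$.

For $\mathbf z\in Z^+$, the first term of (7) therefore vanishes. The third vanishes by (5), so the second vanishes too. This proves that $\partial_{e'}w\in\mathcal S^+$ for all $e'\in E'$. The induced map $E'\to\mathcal S^+/\mathcal S$ has kernel $E'^+$, which gives the first inequality. The second is symmetric.

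Finally, let $e\in E^+$ and $e'\in E'^+$. The last two terms of (7) now vanish on the old space $Z$, so $G(\partial_e\partial_{e'}w)\in G(\mathcal N)$. The rows of $S$ are independent modulo $G(\mathcal N)$, hence $\partial_e\partial_{e'}u=0$. Also $\partial_eu=\partial_{e'}u=0$. The ideal of $X^+$ at $\omega^*$ is generated by that of $X$ and the entries of $u-u^\circ$. The product rule now gives (6) for $X^+$. ∎

We record two consequences. Since $\dim\mathcal S'\le2R$, the final space $E^*$ satisfies

$$\dim\mathcal T_I-\dim E^*\le2R+BK_c.\tag{8}$$

Next, independently of $I$, choose $\dim\mathcal U^*$ coordinate directions of $X_0$ that form a basis of $TX_0/TX^*$. Let $n_I$ of them lie in $\mathcal T_I$. The others lie in the initial $E'$, while the final $E'$ lies in $TX^*$. Hence

$$\sum_{\text{decoding moves}}(\dim\mathcal S^+-\dim\mathcal S)\ge\dim\mathcal U^*-n_I.\tag{9}$$

### B. The Number of Insensitive Filters

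For a filter $v$ supported on a single subcarrier $c$, and for $e\in\mathcal T_i$,

$$\beta(v;e,\mathbf z)=v_c^T(\partial_e\mathbf H_{ic})\mathbf V_{ic}\mathbf z+v_c^T\mathbf H_{ic}(\partial_e\mathbf V_{ic})\mathbf z.\tag{10}$$

The first term is the effect of the channel change. The second is the base station's compensation for it. We now isolate the first term.

Call a subcarrier $c$ *tested* if it becomes closed in a closing round. For such $c$, let $j(c)$ and $Z_c$ denote the index in (2) and the space $Z$ at the start of that round. Let $Q_I^*$ be the labels in $Q^*$ that belong to base stations in $I$.

**Lemma 4.** There is a linear map $\pi$ from filters to $\langle Q_I^*\rangle$ such that $\tilde\beta(v;e,\mathbf z)=\beta(v-\pi v;e,\mathbf z)$ has the following properties.

(a) At any stage, $\tilde\beta(v;\mathcal T_I,Z)=0$ if $v$ is supported on closed subcarriers.

(b) For each tested $c$, there is a subspace $\mathcal A_c\subseteq\mathbb C^{K_r}$ of codimension at most $9L$ with the following property. Take finitely many $v_t\in\mathcal A_c$, regarded as filters on $c$, and $\mathbf z_t\in Z_c$. Put

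$$\boldsymbol\Xi_{ic}=\sum_tv_t(\mathbf V_{ic}\mathbf z_t)^T.$$

Let $i\in I$ with $i\le j(c)$. If $\boldsymbol\Xi_{i'c}=\mathbf 0$ for all $i'<i$ in $I$, and $\mathbf H_{ic}^T\boldsymbol\Xi_{ic}=\mathbf 0$, then

$$\sum_t\tilde\beta(v_t;e,\mathbf z_t)=\operatorname{tr}(\boldsymbol\Xi_{ic}^T\,\partial_e\mathbf H_{ic})\qquad(e\in\mathcal T_i).$$

*Proof:* Consider a tested $c$ and $i\in I$ with $i\le j(c)$. Take the rows of $Q$ at the start of the round. Extend them, using rows of $\mathbf V_{i'c}$ with $i'<i$ in $I$, to a basis of the span of all these rows. Stack the basis into a matrix $\boldsymbol\Phi$, and let

$$\mathcal B_{ic}=\{\mathbf q\in\mathbb C^N:\ \mathbf q^T\mathbf V_{ic}\in\operatorname{rowspace}(\boldsymbol\Phi)\}.$$

The codimensions of these spaces are successive rank increments. By (2), their sum over $i$ is at most $9L$. Let $\mathcal A_c$ consist of the vectors $v$ with $\mathbf H_{ic}^Tv\in\mathcal B_{ic}$ for all such $i$.

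By the constant-rank property in Lemma 1, linear relations between precoder rows extend holomorphically near $\omega^*$. There are thus linear maps $\mathbf M(\omega)$ and $\boldsymbol\Gamma(\omega)$ on $\mathcal B_{ic}$ with $\mathbf M(\omega^*)\mathbf q=\mathbf q$ and $(\mathbf M\mathbf q)^T\mathbf V_{ic}=(\boldsymbol\Gamma\mathbf q)^T\boldsymbol\Phi$. Differentiating gives

$$\mathbf q^T\partial_e\mathbf V_{ic}-(\boldsymbol\Gamma\mathbf q)^T\partial_e\boldsymbol\Phi=\big((\partial_e\boldsymbol\Gamma)\mathbf q\big)^T\boldsymbol\Phi-\big((\partial_e\mathbf M)\mathbf q\big)^T\mathbf V_{ic}.\tag{11}$$

For $e\in\mathcal T_i$, the only rows of $\boldsymbol\Phi$ that vary are the rows of $Q$ belonging to $\mathrm{BS}_i$. Let $\pi_{ic}\mathbf q\in\langle Q_I^*\rangle$ be the part of $\boldsymbol\Gamma\mathbf q$ on those labels.

On a complement of $\mathcal B_{ic}$, define $\pi_{ic}$ in the same way, with $\mathbf M$ the identity and $\boldsymbol\Phi$ the rows of $Q$ at the moment when $c$ becomes closed. For all remaining pairs $(i,c)$ with $i\in I$, use this second definition on the whole of $\mathbb C^N$. Set

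$$\pi v=\sum_{i\in I}\sum_c\pi_{ic}\mathbf H_{ic}^Tv_c.$$

Passing from $\beta$ to $\tilde\beta$ replaces the second term of (10) by the right side of (11) applied to $\mathbf z$. Here $\mathbf q=\mathbf H_{ic}^Tv_c$, split into its two components where necessary.

Once $c$ is closed, $\boldsymbol\Phi$ and $\mathbf V_{ic}$ annihilate $Z$ under either definition. This proves (a).

In (b), only the first definition occurs, and the rows of $Q$ annihilate $Z_c$. After summing over $t$, what remains of the right side of (11) is linear in the matrices $\mathbf H_{ic}^T\boldsymbol\Xi_{i'c}$ with $i'\le i$ in $I$. These vanish by hypothesis. Only the first term of (10) is left, and it sums to the stated trace. ∎

Order all tested subcarriers by increasing $j(c)$, breaking ties independently of $I$. Let $c$ belong to the set $\mathcal C$ closed in a given closing round. At the start of that round, define

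$$\nu_c=\dim\{v_c:\ v\in\mathcal U[\mathcal C],\ v_{c'}=0\text{ for all }c'\in\mathcal C\text{ preceding }c\}.\tag{12}$$

These numbers do not depend on $I$, and $\sum_c\nu_c=\bar\nu$. Let $\rho_c$ be the rank, as functionals on $Z_c$, of the rows of all $\mathbf V_{ic}$ with $i\in I$ and $i\le j(c)$.

**Lemma 5.** There are integers $0\le\sigma_c\le\nu_c$ such that, with sums over tested subcarriers,

$$\sum_c(\nu_c-\sigma_c)\le n_I+|Q_I^*|+9LK_c,\tag{13}$$

$$\sum_c\rho_c(\sigma_c-N)\le2R+BK_c.\tag{14}$$

*Proof:* At each stage let $\mathcal G=\{v\in\mathcal U:v-\pi v\in\mathcal S\}$. This space only grows, and it contains $\mathcal U[\emptyset]$ by Lemma 4(a). Define $\sigma_c$ as in (12), with $\mathcal U[\mathcal C]$ replaced by

$$\{v\in\mathcal G\cap\mathcal U[\mathcal C]:\ v_{c'}\in\mathcal A_{c'}\ \ \forall c'\in\mathcal C\}.\tag{15}$$

Clearly $\sigma_c\le\nu_c$.

*Proof of (13).* Consider the map $\mathcal S\to\langle Q^*\rangle$ that sends $v+f$ to $\pi v+f$, where $v\in\mathcal U$ and $f\in\langle Q^*\rangle$. Its kernel is isomorphic to $\mathcal G$. Its image only grows and always contains $\langle Q^*\setminus Q_I^*\rangle$, so the image gains at most $|Q_I^*|$ dimensions in total.

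By (9), decoding moves therefore raise $\dim\mathcal G$ by at least $\dim\mathcal U^*-n_I-|Q_I^*|$. All other steps together raise it by at most $n_I+|Q_I^*|$.

A closing round brings the whole of $\mathcal U[\mathcal C]$ into $\mathcal G$. The codimensions of $\mathcal G\cap\mathcal U[\mathcal C]$ in $\mathcal U[\mathcal C]$, summed over closing rounds, are thus at most $n_I+|Q_I^*|$. The further conditions in (15) remove at most $9L$ dimensions per subcarrier. This gives (13).

*Proof of (14).* For each tested $c$, choose:

- $\sigma_c$ filters $v^{cs}$ in (15) that vanish on the preceding subcarriers of the same round and have independent components on $c$;
- $\rho_c$ vectors $\mathbf z^{ct}\in Z_c$ with independent images under the stacked matrix $(\mathbf V_{ic})_{i\in I,\,i\le j(c)}$.

For coefficients $\lambda=(\lambda_{cst})$, consider the functional on $\mathcal T_I$ given by

$$\Lambda(e)=\sum_{c,s,t}\lambda_{cst}\,\tilde\beta(v^{cs};e,\mathbf z^{ct}).$$

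It vanishes on $E^*$ by the definition of $\mathcal G$. By (8), it lies in a fixed space of dimension at most $2R+BK_c$.

Split each filter into its subcarrier components. By Lemma 4(a), components on subcarriers closed before the filter's own round contribute nothing. The remaining terms on a tested subcarrier $c'$ form the tensor

$$\xi_{c'}=\sum_{c\text{ in the round of }c'}\ \sum_{s,t}\lambda_{cst}\,v^{cs}_{c'}\otimes\mathbf z^{ct}\ \in\ \mathcal A_{c'}\otimes Z_{c'}.$$

Let $\boldsymbol\Xi_{ic'}$ be the corresponding matrices from Lemma 4(b).

Among the rows that define $\rho_{c'}$, select a basis on $Z_{c'}$ greedily, in order of increasing $i$. Whenever row $n$ of $\mathbf V_{ic'}$ is selected, require $\mathbf H_{ic'}^T$ to annihilate column $n$ of $\boldsymbol\Xi_{ic'}$. In total this imposes $N\sum_c\rho_c$ linear conditions on the $\sum_c\rho_c\sigma_c$ coefficients. It suffices to show that every nonzero $\lambda$ satisfying them has $\Lambda\ne0$.

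Let $c$ be the first subcarrier with some $\lambda_{cst}\ne0$. Then $\xi_{c'}=0$ for every $c'$ preceding $c$, and $\xi_c$ involves only the vectors chosen for $c$. By their independence, $\boldsymbol\Xi_{ic}\ne\mathbf 0$ for some $i\in I$ with $i\le j(c)$.

Now let $i$ be the smallest element of $I$ for which some $\boldsymbol\Xi_{ic'}$ is nonzero. Then $i\le j(c)\le j(c')$ whenever $\xi_{c'}\ne0$. For such $c'$, every row of $\mathbf V_{ic'}$ agrees on $Z_{c'}$ with a combination of selected rows from base stations up to $i$. The matrices $\boldsymbol\Xi_{i'c'}$ with $i'<i$ in $I$ vanish, so the imposed conditions give $\mathbf H_{ic'}^T\boldsymbol\Xi_{ic'}=\mathbf 0$. Lemma 4(b) yields

$$\Lambda(e)=\sum_{c'}\operatorname{tr}(\boldsymbol\Xi_{ic'}^T\,\partial_e\mathbf H_{ic'})\qquad(e\in\mathcal T_i).$$

By Lemma 1, $(\partial_e\mathbf H_{ic'})_{c'}$ takes arbitrary values. Hence $\Lambda\ne0$. ∎

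### C. The General Upper Bound

The three properties combine when $I$ is chosen at random.

**Theorem 2.** For all $K_t$, $K_r$, $K_c$, and $N$, every linear strategy with backhaul load $B$ that satisfies (1) with positive probability has

$$\frac R{K_c}\le4\cdot10^5\,N+10^3\sqrt B.$$

*Proof:* Include each base station in $I$ independently with probability $1/32$. Then $\mathbb E(n_I+|Q_I^*|)\le R/16$.

Fix a tested $c$. At the start of its round, the increments $r(\mathcal P_{cj})-r(\mathcal P_{c,j-1})$ for $j\le j(c)$ lie in $[0,N]$ and sum to at least $64\rho$. By submodularity of rank, $\rho_c$ is at least the sum of the increments with $j\in I$. That sum has mean $\mu\ge2\rho$ and variance at most $N\mu$. Chebyshev's inequality gives

$$\Pr(\rho_c<\rho)\le4N/\mu\le1/16.$$

Also, $\rho_c\le65\rho$ by (2), so (14) implies

$$\sum_{c:\,\rho_c\ge\rho}\sigma_c\le\frac{2R+BK_c}\rho+65NK_c\le\frac R{16}+\Big(\frac B\rho+3\rho\Big)K_c.$$

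For every $I$,

$$\bar\nu\le\sum_c(\nu_c-\sigma_c)+\sum_{c:\,\rho_c<\rho}\nu_c+\sum_{c:\,\rho_c\ge\rho}\sigma_c.$$

Take expectations, use (13), and recall that the $\nu_c$ do not depend on $I$. This gives

$$\frac{15}{16}\bar\nu\le\frac R8+\Big(579\rho+\frac B\rho\Big)K_c.$$

Lemma 2 now yields $\frac{13}{256}R\le(610\rho+B/\rho)K_c$. The choice $\rho=32N+\sqrt B/25$ completes the proof. ∎

Two ingredients have classical antecedents. Mixed second derivatives were used to measure the cost of distributed computation by Abelson [14]. The passage to a tangent space in the decoding move is in the spirit of Flanders' argument for matrix spaces of bounded rank [16]. In contrast to the dimension counts of [12], [13], the proof does not compare the numbers of equations and unknowns in (1). That comparison is invalid for the diagonal channel matrices created by subcarriers.

## VI. Low-Complexity Order-Optimal Strategies

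Two elementary strategies, each operating on one subcarrier at a time, match the upper bounds. We claim no novelty for them and omit the subcarrier index.

### A. Distributed Strategy

One base station can serve $\min\{K_r,N\}$ terminals by zero-forcing. If $K_t\ge2$ and $K_r>N$, two base stations can serve $N+1$ terminals without exchanging anything. For each served terminal $k$, let $S$ contain the other $N$ served terminals, and use

$$\mathbf w_{1k}=\mathbf H_1[S]^{\dagger}\mathbf 1,\qquad \mathbf w_{2k}=-\mathbf H_2[S]^{\dagger}\mathbf 1.$$

Every terminal in $S$ receives the gains $+1$ and $-1$, which cancel. The gain at $\mathrm{MS}_k$ is nonzero with probability one.

To meet the power constraint in (P1), multiply all beamformers by $\sqrt{P/\tau}$. Let a base station stay silent when its unscaled total power exceeds $\tau$. The probability of silence tends to zero as $\tau\to\infty$, which completes the proof of Theorem 1.

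### B. Centralized Strategy

Let $d=\min\{K_r,NK_t,\lfloor\sqrt B\rfloor\}$, and select $d$ antennas and $d$ terminals. The base stations announce the $d^2\le B$ channel coefficients between them and precode with the inverse matrix. This delivers $d$ streams with probability one.

### C. The Resulting Tradeoff

**Theorem 3.** Let $D_0=\min\{K_r,NK_t,N+\sqrt B\}$. For all parameter values,

$$\tfrac13D_0\le D(B)\le4\cdot10^5\,D_0.$$

*Proof:* The lower bound follows from the two strategies, since $\max\{N,\lfloor\sqrt B\rfloor\}\ge(N+\sqrt B)/3$. Condition (1) implies $R\le K_c\min\{K_r,NK_t\}$, and Theorem 2 supplies the remaining bound. ∎

**Corollary 1.** Fix $N$, and let $K_t=K_r=K\to\infty$.

- With local CSI only, the total linear multiplexing gain stays bounded.
- If each base station announces $O(1)$ numbers per subcarrier, the gain is $O(\sqrt K)$.
- A gain per terminal that is bounded away from zero requires $B=\Omega(K^2)$.

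These statements also hold for interference and X networks.

The full channel matrix has $NK^2$ entries per subcarrier. Any linear strategy whose gain is proportional to $K$ must therefore exchange a constant fraction of what it would take to disclose the channel outright. This is true whether it relies on joint transmission, alignment, or iterative optimization.

## VII. Conclusion

The loss of distributed precoding observed in [1] is fundamental for linear transmission. With local CSI, coherent cancelation adds exactly one stream under per-subcarrier processing. Arbitrary processing across subcarriers adds at most a constant factor, however large the network is. Beyond that level, the multiplexing gain grows as the square root of the CSI backhaul load, and centralized zero-forcing is order-optimal.

The constants in Theorem 2 are large, so it is a scaling law rather than a numerical design rule. We conjecture, but have not proved, that $D(0)=\min\{K_r,N+1\}$ whenever $K_t\ge2$. The theorem concerns interference-free streams, channels with a joint density across signal dimensions, and backhaul messages that depend only on CSI. It does not cover nonlinear codes, SNR-dependent power layering, or precoding over repeated uses of the same channel realization.

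## Appendix: Proof of Lemma 1

*Fixing the messages.* The set of channels satisfying (1) has positive Lebesgue measure. Outside a null set, $\mathbf m(\mathbf H)$ is analytic with locally constant rank. We can therefore choose a product of open boxes on which this rank is constant and on which (1) holds with positive measure. By the constant rank theorem and Fubini's theorem, some fiber $\mathcal F=\{\mathbf m=\mathbf m^\circ\}$ in this product is a submanifold of real codimension at most $2BK_c$ on which (1) holds with positive surface measure.

The protocol outputs $\mathbf m^\circ$ exactly when each base station, given the earlier entries of $\mathbf m^\circ$, produces its own entries. This is the rectangle property of communication protocols [17], and it gives $\mathcal F=\prod_j\mathcal F_j$. Each $\mathcal F_j$ is a smooth retract of $\mathcal F$ and hence a manifold. Surface measure on $\mathcal F$ is then a product measure, which we may take to be finite after localizing. On $\mathcal F$, the precoder $\mathbf V_j=(\mathbf V_{jc})_c$ depends only on $\mathbf H_j$. Let $\mu_j$ be the image of the $j$th factor measure under $\mathbf H_j\mapsto(\mathbf H_j,\mathbf V_j)$.

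*Passing to varieties.* A finite Borel measure on a complex affine space is a countable sum of measures, each carried by an irreducible algebraic variety and vanishing on its proper subvarieties. To see this, successively split off the irreducible varieties of positive remaining mass in dimensions $0,1,2,\dots$. There are countably many in each dimension.

Decompose every $\mu_j$ in this way. Some product of pieces, carried by $Y=\prod_jY_j$, gives positive mass to (1). By Fubini's theorem, this product vanishes on every proper subvariety of $Y$. Condition (1) is defined by ranks of polynomial matrices and is therefore constructible. It follows that (1) holds on a nonempty Zariski-open subset of $Y$.

Let $b_j$ be the complex codimension of the Zariski closure of the projection of $Y_j$ to the space of $\mathbf H_j$. The product of these closures contains a subset of $\mathcal F$ of positive surface measure. Comparing real dimensions gives $\sum_jb_j\le BK_c$.

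*Choosing coordinates.* Take a generic point of $Y$. Near it, each $Y_j$ is smooth, (1) holds, all sets of precoder rows have constant rank, and the differential of the projection of $Y_j$ has an image of codimension $b_j$. Let $\Omega_j^0$ be a small coordinate polydisc of $Y_j$ around this point. Append $b_j$ coordinates that translate $\mathbf H_j$ along a complement of that image and leave $\mathbf V_j$ unchanged. After shrinking, the resulting polydiscs $\Omega_j$ have properties 1–3.

If $B=0$ and each $\mathbf V_{jc}$ depends only on $\mathbf H_{jc}$, the same argument applies with one factor for each pair $(j,c)$. ∎

## References

[1] E. Björnson, N. Jaldén, M. Bengtsson, and B. Ottersten, "Optimality properties, distributed strategies, and measurement-based evaluation of coordinated multicell OFDMA transmission," *IEEE Trans. Signal Process.*, vol. 59, no. 12, 2011.

[2] D. Gesbert, S. Hanly, H. Huang, S. Shamai, O. Simeone, and W. Yu, "Multi-cell MIMO cooperative networks: A new look at interference," *IEEE J. Sel. Areas Commun.*, vol. 28, no. 9, 2010.

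[3] E. Björnson, R. Zakhour, D. Gesbert, and B. Ottersten, "Cooperative multicell precoding: Rate region characterization and distributed strategies with instantaneous and statistical CSI," *IEEE Trans. Signal Process.*, vol. 58, no. 8, 2010.

[4] H. Q. Ngo, A. Ashikhmin, H. Yang, E. G. Larsson, and T. L. Marzetta, "Cell-free massive MIMO versus small cells," *IEEE Trans. Wireless Commun.*, vol. 16, no. 3, 2017.

[5] G. Interdonato, M. Karlsson, E. Björnson, and E. G. Larsson, "Local partial zero-forcing precoding for cell-free massive MIMO," *IEEE Trans. Wireless Commun.*, vol. 19, no. 7, 2020.

[6] L. Miretti, E. Björnson, and D. Gesbert, "Team MMSE precoding with applications to cell-free massive MIMO," *IEEE Trans. Wireless Commun.*, vol. 21, no. 8, 2022.

[7] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the K-user interference channel," *IEEE Trans. Inf. Theory*, vol. 54, no. 8, 2008.

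[8] A. Gholami Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT," *IEEE Trans. Inf. Theory*, vol. 62, no. 10, 2016.

[9] P. de Kerret and D. Gesbert, "Degrees of freedom of the network MIMO channel with distributed CSI," arXiv:1108.3742.

[10] A. Bazco-Nogueras, P. de Kerret, D. Gesbert, and N. Gresset, "On the degrees-of-freedom of the K-user distributed broadcast channel," arXiv:1601.07399.

[11] A. Bazco-Nogueras, A. Davoodi, P. de Kerret, D. Gesbert, N. Gresset, and S. Jafar, "DoF region of the decentralized MIMO broadcast channel: How many informed antennas do we need?" arXiv:2001.04358.

[12] M. Razaviyayn, G. Lyubeznik, and Z.-Q. Luo, "On the degrees of freedom achievable through interference alignment in a MIMO interference channel," *IEEE Trans. Signal Process.*, vol. 60, no. 2, 2012.

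[13] G. Bresler, D. Cartwright, and D. Tse, "Feasibility of interference alignment for the MIMO interference channel," *IEEE Trans. Inf. Theory*, vol. 60, no. 9, 2014.

[14] H. Abelson, "Lower bounds on information transfer in distributed computations," *J. ACM*, vol. 27, no. 2, 1980.

[15] S. Lashgari, A. S. Avestimehr, and C. Suh, "Linear degrees of freedom of the X-channel with delayed CSIT," *IEEE Trans. Inf. Theory*, vol. 60, no. 4, 2014.

[16] H. Flanders, "On spaces of linear transformations with bounded rank," *J. London Math. Soc.*, vol. 37, 1962.

[17] E. Kushilevitz and N. Nisan, *Communication Complexity*. Cambridge University Press, 1997.
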